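\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tv}{TV}

\title{Optimal High-Probability Eigenvalue Approximation via Sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many non-adaptive linear measurements of a symmetric $n\times n$ matrix $A$ are needed to estimate all of its eigenvalues to additive error $\eps\|A\|_F$ with probability $1-\delta$. For large $n$ the answer is
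\[
\Theta\left(\frac1{\eps^4}+\frac{\log(1/\eps)\log(1/\delta)}{\eps^2}\right),
\]
and we also give matching bounds for every smaller $n$. The best earlier bound, obtained by repeating the sketch of (Swartworth, Woodruff, STOC 2023), was $O(\eps^{-4}\log(1/\delta))$. In particular, the $O(\eps^{-4})$ measurements with which their theorem achieves success probability $3/5$ are enough for success probability $1-\exp(-\eps^{-2}/\log(1/\eps))$, and the order of this exponent is optimal. The upper bound uses only vector-matrix-vector queries, while the lower bound holds for all linear sketches. We also show that their estimator works for any sub-Gaussian sketch, and that a sketch of optimal size can be applied in input-sparsity time without assuming that $A$ is positive semidefinite.
\end{abstract}

\section{Introduction}

The spectrum of a symmetric matrix is one of its most useful summaries, but a matrix that is very large, distributed, or presented as a stream of updates may be impossible to diagonalize. One can instead keep a \emph{linear sketch}. This is a list of $m$ linear measurements of the matrix, chosen at random independently of it, from which a decoder who knows the random choices estimates the eigenvalues. We call $m$ the size of the sketch. An important special case is a list of vector-matrix-vector products $u^TAv$, which we simply call \emph{queries}.

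We study the following problem. Given a symmetric $A\in\R^{n\times n}$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, output $\hat\lambda_1,\dots,\hat\lambda_n$ such that
\begin{equation}\label{eq:goal}
\Pr\left(\max_i|\hat\lambda_i-\lambda_i|\le\eps\|A\|_F\right)\ge1-\delta .
\end{equation}
Throughout, $0<\eps<1$, $0<\delta\le1/3$ and $L=\log(1/\delta)$.

Following \cite{AN13,NSW22}, Swartworth and Woodruff \cite{SW23} solved this problem for constant $\delta$. They take a Gaussian matrix $S$ with $k=O(1/\eps^2)$ rows and report the eigenvalues of
\begin{equation}\label{eq:B}
B=SAS^T-\frac1k\Tr(SAS^T)\,I,
\end{equation}
padded with zeros. The size $O(1/\eps^4)$ matches the lower bound of \cite{LW16,NSW22}. For smaller $\delta$ one can take medians over $O(L)$ independent copies, as noted in \cite{SW25}, for a total size of $O(L/\eps^4)$. We know of no better bound in the literature.

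One might expect this to be optimal, as repetition is for estimating the Euclidean norm of a vector \cite{JW13}. It is not, because the factors $1/\eps^4$ and $L$ come from different parts of the spectrum. Small eigenvalues are expensive to measure, but their estimates are already very reliable. Large eigenvalues cause the failures, but we show that they can be measured much more cheaply.

\subsection{Our Contributions}

\paragraph{Tight Bounds for All Parameters.} Define
\begin{equation}\label{eq:mstar}
m^*(n,\eps,\delta)=\min\left\{n^2,\ \frac1{\eps^4}+\frac{L}{\eps^2}\log(2+\Lambda)\right\},
\qquad \Lambda=\min\left\{\frac1{\eps^2},\frac nL\right\}.
\end{equation}
Theorem~\ref{thm:main} achieves \eqref{eq:goal} with $O(m^*)$ non-adaptive queries. Theorem~\ref{thm:lower} shows that every linear sketch achieving \eqref{eq:goal} has size $\Omega(m^*)$. This holds for all $n$ and $\delta$, and all $\eps$ below an absolute constant. In particular the factor $\log(1/\eps)$ in Table~\ref{tab:results} is necessary. At $L=\eps^{-2}/\log(1/\eps)$ the size drops from $O(\eps^{-6}/\log(1/\eps))$ to $O(\eps^{-4})$.

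\begin{table}[ht]
\caption{Sketch sizes for \eqref{eq:goal} when $n\ge L/\eps^2$. Earlier upper bounds are amplified by repetition.}
\label{tab:results}
\centering
\begin{tabular}{ccc}
\toprule
Size & Reference & Notes\\
\midrule
$\widetilde O(L/\eps^6)$ & \cite{AN13} & Singular values only\\
$\widetilde O(L/\eps^{16})$ & \cite{NSW22} & \\
$O(L/\eps^4)$ & \cite{SW23} & Gaussian sketch\\
$(L/\eps^4)\poly\log(n/\eps)$ & \cite{SW25} & Hadamard sketch\\
$\Omega(1/\eps^4)$ & \cite{LW16,NSW22} & Lower bound\\
$\Theta\big(1/\eps^4+L\log(1/\eps)/\eps^2\big)$ & \textbf{This paper} & Upper and lower bound\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Cheaper Estimates of Large Eigenvalues.} For $\eps\le\phi\le1$, our algorithm estimates all eigenvalues of magnitude at least $\phi\|A\|_F$ to within $\eps\|A\|_F$ from $O(\eps^{-2}\phi^{-2})$ queries, with constant probability. For constant $\phi$ this is a quadratic saving over reading the matrix \eqref{eq:B}.

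\paragraph{Non-Gaussian and Faster Sketches.} It was asked in \cite{SW23} whether the concentration behind \eqref{eq:B} holds for other standard sketches. Theorem~\ref{thm:compress} shows that it holds for every sub-Gaussian $S$, including random signs, and that the error in $\lambda_i$ is $O((\|A\|_F+\sqrt L|\lambda_i|)/\sqrt k)$. In Appendix~\ref{app:fast} we treat CountSketch, and obtain a sketch of size $O(m^*)$ that can be applied in time $O(\nnz(A)+n)+\poly(1/(\eps\delta))$. The sparse sketch in \cite{SW23} needs $A$ to be positive semidefinite and takes $\poly(1/\eps)\nnz(A)$ time. The Hadamard sketch of \cite{SW25} takes $\widetilde O(n^2)$ time and loses logarithmic factors in size.

\paragraph{Comparison with existing work.} From \cite{SW23} we take the trace correction, the treatment of the spectral tail by the Hanson--Wright inequality, and the observation that smaller eigenvalues need less relative accuracy. We replace their variational argument by the Birman--Schwinger principle, a standard tool for low-rank perturbations (compare \cite{BN11}).

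Our main new step is to count the large eigenvalues of $B$ without reading it. This combines several known devices: removing a low-rank part to reduce variance \cite{MMMW21}, spectral soft thresholding \cite{KLT11}, unbiased estimates of matrix powers from independent random vectors \cite{LNW14,KV17}, geometrically decreasing sample sizes \cite{Gil08}, and medians in normed spaces \cite{NY83}. The lower bound uses the spiked Gaussian matrices of \cite{LW16}. What is new there is an inequality showing that one sketch cannot be sensitive to spikes of many different sizes at once.

\subsection{Additional Work on Sampling}

The same error can be achieved by reading entries of $A$, if its row norms are known \cite{BDD24,SW25,MWW26}. For constant $\delta$, Menand, Waingarten and Woodruff \cite{MWW26} show that the number of entries needed is $\eps^{-4}\log(1/\eps)$, up to $\poly\log\log(1/\eps)$ factors. Both \cite{SW25} and \cite{MWW26} control the large eigenvalues through subspace embeddings at every scale, without using Gaussianity. Our proof of Theorem~\ref{thm:compress} uses a condition of the same kind.

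\section{Sketching Algorithm and Proof Outline}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $x_+=\max(x,0)$. The letters $C,c$ denote positive constants that may change from line to line. For symmetric $M$, let $\nu_M(z)$ be the number of eigenvalues of $M$ that exceed $z$.

\begin{definition}
An integer $\hat\nu$ is a \emph{$\gamma$-count} for $M$ at $z$ if $\nu_M(z+\gamma)\le\hat\nu\le\nu_M(z-\gamma)$.
\end{definition}

Algorithm~\ref{alg:main} computes counts on a grid and reads the eigenvalues off from them. Its subroutine is given in Proposition~\ref{prop:count}, and $C_0$ is a large constant. All queries are fixed in advance, and the matrices $B$ are never formed.

\begin{algorithm}[ht]
\caption{}\label{alg:main}
\begin{algorithmic}
\Require $A\in\R^{n\times n}$ symmetric, accuracy $\eps$, failure probability $\delta=e^{-L}$
\State $\eps\gets\eps/24$ and $\mathcal Z\gets\{4\eps,5\eps,6\eps,\dots\}\cap[0,1]$
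\State Estimate $F\in[\|A\|_F,2\|A\|_F]$, and replace $A$ by $A/F$ by rescaling all other answers
\For{$\tau=4\eps,8\eps,16\eps,\dots$ with $\tau\le1$}
  \State $L_\tau\gets L+\tau^{-2}+2$ and $k_\tau\gets\lceil C_0\tau^2L_\tau/\eps^2\rceil$
  \If{$k_\tau\le n$}
    \State Draw $S\in\R^{k_\tau\times n}$ with i.i.d.\ $\mathcal N(0,1/k_\tau)$ entries, and define $B$ by \eqref{eq:B}
    \State Compute $\eps$-counts $\hat\nu(z)$ for $B$ at all $z\in\mathcal Z\cap[\tau,2\tau)$
  \Else
    \State Compute $\eps$-counts $\hat\nu(z)$ for $A$ at all $z\in\mathcal Z\cap[\tau,1]$, and exit the loop
  \EndIf
\EndFor
\State Let $a_i$ be the largest $z\in\mathcal Z$ with $\hat\nu(z)\ge i$, or $0$ if there is none
\State Obtain $a_i'$ in the same way for $-A$, by negating the answers
\State \Return $\hat\lambda_i=F\cdot(a_i-a'_{n+1-i})$ for $i=1,\dots,n$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
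For every symmetric $A\in\R^{n\times n}$, Algorithm~\ref{alg:main} satisfies \eqref{eq:goal}. It makes
\[
O\left(\frac1{\eps^4}+\frac L{\eps^2}\log(2+\Lambda)\right)
\]
non-adaptive queries, and uses polynomially many arithmetic operations and symmetric eigendecompositions. Since $n^2$ queries determine $A$, it follows that $O(m^*)$ queries suffice.
\end{thm}

\subsection{Proof Outline}

Suppose that $\|A\|_F=1$, and consider the eigenvalues of size about $\tau$. We first show that they move by only $\eps$, with probability $1-\delta$, when $A$ is compressed to a matrix $B$ of dimension $k\approx(1+\tau^2L)/\eps^2$. Reading $B$ would cost $k^2$ queries. We will use only $O(k/\tau^2)$.

That many queries are enough to find a matrix $H=QDQ^T$ of rank $O(\tau^{-2})$ for which $R=B-H$ has norm at most $c\tau$. The eigenvalues of $H$ are accurate only to $c\tau$, which can be far larger than $\eps$. However, the number of eigenvalues of $B$ above $z\ge\tau$ is determined exactly by $D$ and the small matrix
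\[
Q^T(zI-R)^{-1}Q=\sum_{p\ge0}z^{-p-1}\,Q^TR^pQ .
\]
Each $Q^TR^pQ$ has an unbiased estimator whose queries do not depend on $H$. The terms decay geometrically, so the higher powers need fewer samples, and the whole series costs about as much as the term $p=1$. In total the scale $\tau$ costs $O((\tau^{-2}+L)/\eps^2)$ queries. Over dyadic $\tau\ge\eps$ the first term sums to $O(1/\eps^4)$, and the second is paid once per scale.

\section{Proof of Theorem~\ref{thm:main}}

We use Bernstein's inequality, Gaussian concentration and nets as in \cite{Ver18}. In particular, the unit sphere of $\R^k$ has a $1/4$-net of size at most $9^k$. For a $k\times k$ matrix $M$, the norm $\|M\|$ is at most twice the maximum of $|x^TMy|$ over net points $x,y$, and one may take $x=y$ when $M$ is symmetric. In the auxiliary results of this section $L\ge1$ is arbitrary.

\subsection{Counting eigenvalues with a resolvent}

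The following form of the Birman--Schwinger principle is used in both stages of the algorithm.

\begin{lem}\label{lem:BS}
Let $M=XDX^T+R$, where $D$ and $R$ are symmetric and $X$ has full column rank. For $z>\|R\|$ put $G(z)=X^T(zI-R)^{-1}X$. Then $\nu_M(z)$ is the number of positive eigenvalues of $D-G(z)^{-1}$.
\end{lem}

\begin{proof}
Write $G=G(z)$ and $(zI-R)^{-1/2}X=OG^{1/2}$, where $O$ has orthonormal columns. Then $M-zI$ is congruent to $OG^{1/2}DG^{1/2}O^T-I$. The latter has the same positive eigenvalues as $G^{1/2}DG^{1/2}-I$, which is congruent to $D-G^{-1}$. Now apply Sylvester's law of inertia.
\end{proof}

We allow $X$ to have no columns, in which case both numbers are zero.

\subsection{Compressing the matrix}

Call $S\in\R^{k\times n}$ a \emph{sub-Gaussian sketch} if the entries of $\sqrt kS$ are independent with mean $0$, variance $1$ and sub-Gaussian norm at most $\kappa$. Constants in this subsection may depend on $\kappa$. We need two known estimates. The first is the approximate matrix product bound of \cite{CNW16}, which also follows from the matrix deviation inequality \cite[Section 9.1]{Ver18}. The second is the Hanson--Wright inequality \cite[Theorem 6.2.1]{Ver18}.

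\begin{fact}\label{fact:amm}
Let $S$ be a sub-Gaussian sketch and $1\le q\le k$. If $M$ is fixed with $\|M\|\le1$ and $\|M\|_F^2\le q$, then $\|M^T(S^TS-I)M\|\le C\sqrt{q/k}$ with probability at least $1-e^{-q}$.
\end{fact}

\begin{fact}\label{fact:hw}
If $x$ has independent coordinates of mean $0$, variance $1$ and sub-Gaussian norm $O(\kappa)$, then $\Pr(|x^TMx-\Tr M|>t)\le2\exp(-c\min\{t^2/\|M\|_F^2,\ t/\|M\|\})$.
\end{fact}

For Gaussian $S$ and constant $L$, the next theorem recovers the main theorem of \cite{SW23}. What matters for us is that $\sqrt L$ multiplies $|\lambda_i|$ and not $\|A\|_F$.

\begin{thm}\label{thm:compress}
Let $S$ be a sub-Gaussian sketch with $CL\le k\le n$, and define $B$ by \eqref{eq:B}. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $B$ together with $n-k$ zeros. With probability at least $1-e^{-L}$ we have $\|B\|_F\le C\|A\|_F$ and
\[
|\mu_i-\lambda_i|\le C\,\frac{\|A\|_F+\sqrt L\,|\lambda_i|}{\sqrt k}\qquad\text{for all }i.
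\]
\end{thm}

\begin{proof}
Assume $\|A\|_F=1$. Write $A=A_1+A_2$, where $A_1$ keeps the eigenvalues of magnitude greater than $k^{-1/2}$, and put $B_1=SA_1S^T$.

\emph{The tail.} Let $V$ hold orthonormal eigenvectors for the nonzero eigenvalues of $A_1$. It has at most $k$ columns, so Fact~\ref{fact:amm} gives $\|SV\|^2\le C_1$ for a constant $C_1\ge1$, except with probability $e^{-k}$. In that case $\|B_1\|_F\le C_1$.

Let $Y=SA_2S^T-\frac1k\Tr(A_2)I$. For a fixed unit vector $u$, the coordinates of $\sqrt kS^Tu$ depend on different columns of $S$. They are therefore independent, and they satisfy the hypotheses of Fact~\ref{fact:hw}. Taking $t=C\sqrt k$ there gives $|u^TYu|\le C/\sqrt k$ except with probability $2e^{-4k}$. By a net, $\|Y\|\le C/\sqrt k$ except with probability $e^{-k}$. Now $B-B_1=Y-\frac1k(\Tr Y+\Tr B_1)I$ and $|\Tr B_1|\le\sqrt k\|B_1\|_F$. Hence
\begin{equation}\label{eq:tail}
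\|B-B_1\|\le C/\sqrt k,\qquad\text{and so}\qquad\|B\|_F\le C.
\end{equation}

\emph{One scale.} Fix $\tau\in\{1,\frac12,\frac14,\dots\}$ with $\tau\ge C_2/\sqrt k$, and let $\theta=\tau/(2C_1)$. Split the spectral decomposition of $A_1$ as $UDU^T+U'D'U'^T$, where $V=[U,U']$ and $D$ holds the eigenvalues of magnitude greater than $\theta$. The matrix $M=[U,\ U'D'/\theta]$ has $\|M\|\le1$ and $\|M\|_F^2\le\theta^{-2}$. Put $q=\theta^{-2}+L$. If $C_2$ and $k/L$ are large enough, then $q\le k$, and Fact~\ref{fact:amm} gives
\begin{equation}\label{eq:eta}
\|M^T(S^TS-I)M\|\le\eta:=C\sqrt{q/k}\le1/8
\end{equation}
except with probability $e^{-L-4/\tau^2}$. The sum of these probabilities over $\tau$, plus $2e^{-k}$, is at most $e^{-L}$. The rest of the proof is deterministic.

Write $B_1=XDX^T+R$ with $X=SU$ and $R=SU'D'U'^TS^T$. Then $\|X\|\le\sqrt{C_1}$ and $\|R\|\le C_1\theta=\tau/2$. A diagonal and an off-diagonal block of \eqref{eq:eta} give
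\[
\|X^TX-I\|\le\eta,\qquad\|RX\|\le\|SU'\|\,\|D'U'^TS^TSU\|\le\sqrt{C_1}\,\theta\eta .
\]
For $z\ge\tau$ we have $zG(z)=X^TX+X^T(zI-R)^{-1}RX$, and so
\[
\|zG(z)-I\|\le\eta+\sqrt{C_1}\cdot\frac2\tau\cdot\sqrt{C_1}\,\theta\eta=2\eta .
\]
It follows that $\|G(z)^{-1}-zI\|\le4\eta z$. By Lemma~\ref{lem:BS}, $\nu_{B_1}(z)$ is a $4\eta z$-count for $D$ at $z$. It is also one for $A$, because $z-4\eta z\ge\tau/2\ge\max(\theta,k^{-1/2})$.

\emph{All scales.} Let $z_0=2C_2/\sqrt k$, which we may assume is at most $1$. Given $z\ge z_0$, use the largest dyadic $\tau\le\min(z,1)$. Then $z/\tau\le2+z$, so
\[
4\eta z\le\Delta(z):=C(1+z\sqrt L)/\sqrt k .
\]
Thus $\nu_{B_1}(z)$ is a $\Delta(z)$-count for $A$ at every $z\ge z_0$.

Let $\beta_1\ge\dots\ge\beta_n$ be the padded eigenvalues of $B_1$, and put $a=(\lambda_i)_+$ and $b=(\beta_i)_+$. For $z\ge z_0$, we have shown that $b>z$ implies $a>z-\Delta(z)$, and that $b\le z$ implies $a\le z+\Delta(z)$. Hence $|a-b|\le\Delta(b)$ if $b>z_0$, and $|a-b|\le z_0+\Delta(z_0)$ otherwise. For $k/L$ large the function $\Delta$ is $\frac12$-Lipschitz, so in both cases $|a-b|\le C\Delta(a)$. The events used above are unchanged when $A$ is negated, so the same bound holds for the negative parts. Finally, $|\mu_i-\beta_i|\le C/\sqrt k$ by \eqref{eq:tail} and Weyl's inequality.
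\end{proof}

\subsection{A coarse low-rank approximation}

\begin{lem}\label{lem:deflate}
Let $B\in\R^{N\times N}$ be symmetric with $\|B\|_F\le1$, and let $\rho=2^{-J}$ for an integer $J\ge1$. From $O((N+L)/\rho^2)$ non-adaptive queries one can compute a symmetric $H$ such that, with probability at least $1-e^{-L}$,
\[
\|B-H\|\le\rho,\qquad\|H\|_F\le1,\qquad\operatorname{rank}H\le16/\rho^2 .
\]
\end{lem}

\begin{proof}
We construct $H_j$ with these properties for $\rho_j=2^{-j}$, starting from $H_0=0$. Condition on such an $H_j$, and put $R=B-H_j$, so that $\|R\|_F\le2$. For fresh independent standard Gaussian vectors $g$ and $h$, the query $g^TBh$ determines $\xi=g^TRh$. Let $\psi(\xi)$ be $\xi$ clipped to $[-64,64]$. Let $X$ be the average of
\[
m_j=\lceil C(N+L+J-j)/\rho_j^2\rceil
\]
independent copies of $\psi(\xi)(gh^T+hg^T)/2$.

Fix a unit vector $x$. Gaussian integration by parts in $g$ gives
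\[
x^T(\E X)x=\E\,\psi(\xi)\langle g,x\rangle\langle h,x\rangle=\E\,\mathbf 1_{|\xi|\le64}\langle Rx,h\rangle\langle x,h\rangle .
\]
Without the indicator, the right side would equal $x^TRx$. Since $\E\xi^2\le4$, Cauchy--Schwarz gives
\[
|x^T(\E X-R)x|\le\Pr(|\xi|>64)^{1/2}\cdot\sqrt3\,\|Rx\|\le\rho_j/16 .
\]
The variable $\psi(\xi)\langle g,x\rangle\langle h,x\rangle$ has sub-exponential norm $O(1)$. By Bernstein's inequality and a net, $\|X-\E X\|\le\rho_j/16$ except with probability $e^{-L-(J-j)}$. In that case $\|H_j+X-B\|\le\rho_j/8$.

Obtain $H_{j+1}$ from $H_j+X$ by moving every eigenvalue a distance $\rho_j/4$ towards zero, stopping at zero. Then $\|B-H_{j+1}\|\le3\rho_j/8\le\rho_{j+1}$. By Weyl's inequality the singular values satisfy $\sigma_i(H_{j+1})\le(\sigma_i(B)-\rho_j/8)_+$. Hence $\|H_{j+1}\|_F\le1$ and $\operatorname{rank}H_{j+1}\le64/\rho_j^2=16/\rho_{j+1}^2$.

Output $H=H_J$. The failure probabilities sum to at most $e^{-L}$, and $\sum_{j<J}m_j=O(4^J(N+L))$. The matrices $H_j$ are used only in decoding, so the queries are non-adaptive.
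\end{proof}

\subsection{Estimating powers of the residual}

\begin{lem}\label{lem:powers}
There is a constant $C_3\ge1$ with the following property. Let $\rho$ be as above, $b=16/\rho^2$, and $p,T\ge1$ integers. Let $R\in\R^{N\times N}$ be symmetric with $\|R\|\le\rho$ and $\|R\|_F\le2$, and let $Q$ have $N$ rows and at most $b$ orthonormal columns. From $Q$ and $O(pTb(b+L))$ queries to $R$, chosen independently of $R$ and $Q$, one can compute a symmetric $\widehat M$ such that, with probability at least $1-e^{-L}$,
\[
\|\widehat M-Q^TR^pQ\|\le(C_3\rho)^p/\sqrt T .
\]
\end{lem}

\begin{proof}
Let $S_0,\dots,S_p\in\R^{b\times N}$ be independent with i.i.d.\ $\mathcal N(0,1/b)$ entries, and let $P_j=S_j^TS_j$. The matrix
\[
Z=Q^TP_0RP_1R\cdots RP_pQ
\]
has mean $Q^TR^pQ$. It can be computed from the $pb^2$ entries of $S_0RS_1^T,\dots,S_{p-1}RS_p^T$, each of which is one query.

\emph{One sample.} For fixed unit vectors $u,v$ and $2\le q\le b$ we claim that
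\begin{equation}\label{eq:moments}
\|u^T(P_j-I)v\|_{L^q}\le C\sqrt{q/b},\qquad\big(\E\|RP_jv\|^q\big)^{1/q}\le C\rho .
\end{equation}
The first bound is Bernstein's inequality for an average of $b$ independent sub-exponential variables. For the second, rotational invariance shows that $P_jv$ is distributed as $\chi v+\sqrt{\chi/b}\,(I-vv^T)g$. Here $\chi=\|S_jv\|^2$, and $g$ is a standard Gaussian vector independent of $\chi$. We have $\|\chi\|_{L^q}\le C$ by the first bound. By Gaussian concentration, the $L^q$ norm of $\|R(I-vv^T)g\|$ is at most $\|R\|_F+C\sqrt q\|R\|\le C\rho\sqrt b$. This proves \eqref{eq:moments}.

Now fix unit vectors $x,y$ and let $\xi=x^T(Z-\E Z)y$. Set $w_p=Qy$ and $w_{j-1}=RP_jw_j$. Telescoping gives
\[
\xi=\sum_{j=0}^p(R^jQx)^T(P_j-I)w_j .
\]
The vector $w_j$ is independent of $P_j$, so we may apply \eqref{eq:moments} conditionally on it. By induction $(\E\|w_j\|^q)^{1/q}\le(C\rho)^{p-j}$, and hence
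\[
\|\xi\|_{L^q}\le C\sqrt{q/b}\,\sum_{j=0}^p\rho^j(C\rho)^{p-j}\le\sigma\sqrt{q/b}\qquad(2\le q\le b),
\]
where $\sigma=(C'\rho)^p$ for a constant $C'$.

\emph{Averaging.} Let $\xi_1,\dots,\xi_T$ be independent copies of $\xi$, and $s_1,\dots,s_T$ independent random signs. By symmetrization, $\|\sum_t\xi_t\|_{L^b}\le2\|\sum_ts_t\xi_t\|_{L^b}$. The odd moments of $s_t\xi_t$ vanish. Its even moments up to order $b$ are at most those of $\mathcal N(0,e\sigma^2/b)$, because $(q-1)!!\ge(q/e)^{q/2}$. Since $b$ is an even integer, we may expand the $b$-th power and compare term by term with a sum of Gaussians. This gives
\[
\Big\|\frac1T\sum_t\xi_t\Big\|_{L^b}\le\frac{2\sqrt e\,\sigma}{\sqrt T}.
\]
By Markov's inequality, the average exceeds $e^6$ times this bound in magnitude with probability at most $e^{-6b}$. There are at most $81^b$ pairs of net points. So the average of $T$ copies of $Z$ is within $\beta=C\sigma/\sqrt T$ of $Q^TR^pQ$ in operator norm, except with probability $e^{-b}$.

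\emph{Boosting.} Form $K=\lceil4L/b\rceil$ independent averages. More than half of them are within $\beta$ of $Q^TR^pQ$, except with probability $2^Ke^{-bK/2}\le e^{-L}$. In that case some average is within $2\beta$ of more than half of the averages, and any such average is within $3\beta$ of $Q^TR^pQ$. Output its symmetric part. The number of queries is $pb^2TK\le pTb(b+4L)$.
\end{proof}

We can now give the subroutine of Algorithm~\ref{alg:main}.

\begin{prop}\label{prop:count}
Let $B\in\R^{N\times N}$ be symmetric with $\|B\|_F\le1$, and let $2\eps\le\tau\le1$. From
\[
O\left(\frac N{\tau^2}+\frac1{\eps^2\tau^2}+\frac L{\eps^2}\right)
\]
non-adaptive queries one can compute, with probability at least $1-2e^{-L}$, an $\eps$-count for $B$ at every $z\ge\tau$ simultaneously.
\end{prop}

By rescaling, the same holds when $\|B\|_F$ is bounded by any known constant.

\begin{proof}
Let $\rho$ be the largest power of two with $C_3\rho\le\tau/8$, and let $b=16/\rho^2=O(\tau^{-2})$. Apply Lemma~\ref{lem:deflate}, at a cost of $O((N+L)/\tau^2)$ queries, and condition on a successful output $H=QDQ^T$, where $Q$ has at most $b$ orthonormal columns. Put $R=B-H$. Since the decoder knows $H$, a query to $B$ also serves as a query to $R$.

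For $p\ge1$ let $t_p=4(\tau/\eps)^216^{-p}$. If $t_p\ge1$, compute $\widehat M_p$ by Lemma~\ref{lem:powers}, with fresh queries, $T=\lceil t_p\rceil$ and failure probability $e^{-L-p}$. If $t_p<1$, set $\widehat M_p=0$, which has error at most $\rho^p$. Except with probability $e^{-L}$ we then have, for all $p\ge1$,
\begin{equation}\label{eq:Mp}
\|\widehat M_p-Q^TR^pQ\|\le\frac{(\tau/8)^p}{\sqrt{t_p}}=\frac{\eps\,\tau^{p-1}}{2^{p+1}} .
\end{equation}
The number of queries used for this is
\[
\sum_{p\ge1}O\big(p\,t_p\,b\,(b+L+p)\big)=O\left(\frac{\tau^2}{\eps^2}\,b(b+L)\right)=O\left(\frac{\tau^{-2}+L}{\eps^2}\right).
\]

Let $z\ge\tau$, and define
\[
G(z)=Q^T(zI-R)^{-1}Q,\qquad\widehat G(z)=z^{-1}I+\sum_{p\ge1}z^{-p-1}\widehat M_p .
\]
The sum has $O(\log(\tau/\eps))$ nonzero terms. The Neumann series and \eqref{eq:Mp} give $\|\widehat G(z)-G(z)\|\le\eps/(2z^2)$. On the other hand, $\eps\le z/2$ and every eigenvalue $x$ of $R$ has $|x|\le z/8$, so
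\[
\frac1{z-\eps-x}-\frac1{z-x}\ \ge\ \frac1{z-x}-\frac1{z+\eps-x}\ \ge\ \frac{\eps}{(9z/8)(13z/8)}\ \ge\ \frac\eps{2z^2}.
\]
Since $Q^TQ=I$, it follows that $0\prec G(z+\eps)\preceq\widehat G(z)\preceq G(z-\eps)$. Therefore
\[
D-G(z+\eps)^{-1}\preceq D-\widehat G(z)^{-1}\preceq D-G(z-\eps)^{-1}.
\]
By Lemma~\ref{lem:BS}, the number of positive eigenvalues of $D-\widehat G(z)^{-1}$ is an $\eps$-count for $B$ at $z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
In this proof $\eps$ denotes the accuracy after division by $24$.

\emph{Normalization.} For independent standard Gaussian vectors $g$ and $h$ we have $\E(g^TAh)^2=\|A\|_F^2$ and $\E(g^TAh)^4\le9\|A\|_F^4$. A median of $O(L)$ means, each of $O(1)$ samples, therefore yields $F\in[\|A\|_F,2\|A\|_F]$ except with probability $\delta/2$. If $F=0$ we output zeros. Otherwise we condition on $F$ and may assume $\|A\|_F\le1$.

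\emph{The counts.} At scale $\tau$ we apply Theorem~\ref{thm:compress} and Proposition~\ref{prop:count} with $L_\tau$ in place of $L$. This is allowed because $k_\tau\ge C_0L_\tau$. Counting both signs, the scale fails with probability at most $5e^{-L_\tau}$, and these probabilities sum to less than $\delta/2$. Suppose that no scale fails. We claim that each $\hat\nu(z)$ is a $2\eps$-count for $A$ at $z$.

This is clear if $k_\tau>n$. Otherwise, as $\tau^2L_\tau\ge1$ and $C_0$ is large, Theorem~\ref{thm:compress} gives
\[
|\mu_i-\lambda_i|\le f(\lambda_i),\qquad f(x):=\frac\eps4\left(1+\frac{|x|}\tau\right).
\]
The maps $x\mapsto x\pm f(x)$ are increasing, and $f(z\pm2\eps)\le\eps$ for $z\in[\tau,2\tau)$. So $\lambda_i>z+2\eps$ implies $\mu_i>z+\eps$, and $\lambda_i\le z-2\eps$ implies $\mu_i\le z-\eps$. Hence
\[
\nu_A(z+2\eps)\le\nu_B(z+\eps)\le\hat\nu(z)\le\nu_B(z-\eps)\le\nu_A(z-2\eps),
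\]
as claimed.

\emph{The eigenvalues.} If $a_i>0$, then $\hat\nu(a_i)\ge i$ and so $\lambda_i>a_i-2\eps$. If $\lambda_i>6\eps$, then $\mathcal Z$ has a point $z\in[\lambda_i-3\eps,\lambda_i-2\eps)$. There $\hat\nu(z)\ge i$, so $a_i\ge\lambda_i-3\eps$. Thus $|a_i-(\lambda_i)_+|\le6\eps$ in every case. Likewise $|a'_{n+1-i}-(-\lambda_i)_+|\le6\eps$. For the original matrix the error is therefore at most $12\eps F\le24\eps\|A\|_F$, as required.

\emph{The cost.} We obtain $\Tr(SAS^T)$ from $k_\tau$ queries. After that, each query $u^TBv$ needs only the query $(S^Tu)^TA(S^Tv)$. In both branches, Proposition~\ref{prop:count} is applied in dimension at most $k_\tau$. So scale $\tau$ costs
\[
O\left(\frac{k_\tau}{\tau^2}+\frac1{\eps^2\tau^2}+\frac{L_\tau}{\eps^2}\right)=O\left(\frac1{\eps^2\tau^2}+\frac L{\eps^2}\right).
\]
The first term sums to $O(1/\eps^4)$. Every scale $\tau=4\eps\cdot2^j$ that is visited has $4^j\le\eps^{-2}$. Every one but the last also has $4^jL\le k_\tau\le n$. Hence there are $O(\log(2+\Lambda))$ scales, which gives the stated bound.
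\end{proof}

If only the eigenvalues of magnitude at least $\phi\|A\|_F$ are wanted, where $\eps\le\phi\le1$, then the grid points used for them above lie in scales $\tau\ge\phi/8$. Omitting the other scales leaves $O(\eps^{-2}(\phi^{-2}+L\log(2/\phi)))$ queries.

\section{Lower bounds for eigenvalue estimation}

\begin{thm}\label{thm:lower}
There is a constant $\eps_0>0$ such that, for all $n\ge1$, $\eps\le\eps_0$ and $\delta\le1/3$, the following holds. A linear sketch that estimates $\lambda_1(A)$ to within $\eps\|A\|_F$ with probability at least $1-\delta$, for every symmetric $A\in\R^{n\times n}$, has size $m=\Omega(m^*(n,\eps,\delta))$.
\end{thm}

Any such sketch has $m\ge1$, since it must distinguish $0$ from $e_1e_1^T$. We may therefore assume that $n$ exceeds a large constant. Put $d=\lfloor n/2\rfloor$ and $\gamma=13\eps$. Let $W\in\R^{d\times d}$ and $g,h\in\R^d$ be independent. The entries of $W$ are i.i.d.\ standard Gaussians, and so are those of $g$ and $h$ unless we say otherwise. Define
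\[
X_t=\frac{t\,gh^T+W}d,\qquad A_t=\begin{pmatrix}0&X_t\\X_t^T&0\end{pmatrix},
\]
with a zero row and column added if $n$ is odd.

A linear measurement of $A_t$ is a linear measurement of $X_t$. After a change of basis, the sketch therefore reveals
\[
y_i=d\,\langle M_i,X_t\rangle=t\,g^TM_ih+w_i .
\]
Here the $M_i$ are at most $m$ matrices, orthonormal in the Frobenius inner product, and so the $w_i=\langle M_i,W\rangle$ are independent standard Gaussians. Let $\cP_t$ be the joint law of $y$ and the random choices of the sketch. These choices do not depend on $t$. So to bound a divergence between $\cP_t$ and $\cP_{t'}$, it is enough to bound it for every fixed family $(M_i)$.

\begin{lem}\label{lem:test}
Let $0\le t\le1$ and $\ell\ge1$. Suppose that either
\begin{itemize}
\item[(a)] $g,h$ are Gaussian and $d\ge C(\eps^{-2}+\ell+t^2\ell/\eps^2)$, or
\item[(b)] $g,h$ are uniform in $\{\pm1\}^d$ and $d\ge C(\eps^{-2}+\sqrt\ell/\eps)$.
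\end{itemize}
Then $|\lambda_1(A_t)-t|\le\eps$ and $\|A_t\|_F\le5$, with probability at least $1-e^{-\ell}$.
\end{lem}

\begin{proof}
By Gaussian concentration, with the stated probability $\|W\|\le2\sqrt d+O(\sqrt\ell)$, $\|W\|_F\le d+O(\sqrt\ell)$, and both $\|g\|$ and $\|h\|$ are $\sqrt d\pm O(\sqrt\ell)$. In case (b) the last two norms equal $\sqrt d$. Since $\eps^{-2}+\ell\ge\sqrt\ell/\eps$, in either case we get $\|W\|/d\le\eps/2$, $\|W\|_F/d\le2$, and $|t\|g\|\|h\|/d-t|\le\eps/2$. Now use $\lambda_1(A_t)=\|X_t\|$ and $\|A_t\|_F=\sqrt2\|X_t\|_F$.
\end{proof}

When the lemma applies, the estimate of $\lambda_1(A_t)$ is within $6\eps$ of $t$, except with probability $\delta+e^{-\ell}$. If it applies to both $t$ and $t+\gamma$, we get a test between $\cP_t$ and $\cP_{t+\gamma}$ that errs with at most this probability under each. By the Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsy09}, the two error probabilities of any test sum to at least $\frac12e^{-\KL}$. Consequently
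\begin{equation}\label{eq:KLlower}
\KL(\cP_{t+\gamma}\,\|\,\cP_t)\ge\ell-\log8\ge\ell/2\qquad\text{if }\log64\le\ell\le L .
\end{equation}
The next lemma is the source of the factor $\log(2+\Lambda)$. It bounds the total of these divergences over all scales.

\begin{lem}\label{lem:sumKL}
For Gaussian $g$ and $h$,
\[
\sum_{t\in\{\gamma,2\gamma,4\gamma,\dots\}}\KL(\cP_{t+\gamma}\,\|\,\cP_t)\le6\gamma^2m .
\]
\end{lem}

\begin{proof}
Fix the $M_i$ and reveal $h$, which can only increase each divergence. Given $h$, the vector $y$ is distributed as $\mathcal N(0,I+t^2\Sigma)$, where $\Sigma_{ij}=\langle M_ih,M_jh\rangle$. Let $s_j\ge0$ be the eigenvalues of $\Sigma$. They do not depend on $t$, and $\E\sum_js_j=\sum_i\|M_i\|_F^2\le m$. For $t\ge\gamma$ put
\[
x_j=\frac{1+(t+\gamma)^2s_j}{1+t^2s_j}-1,\qquad\text{so that}\qquad0\le x_j\le\frac{3\gamma ts_j}{1+t^2s_j}.
\]
The formula for the divergence between centered Gaussians gives
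\begin{equation}\label{eq:KLone}
\KL(\cP_{t+\gamma}\,\|\,\cP_t)\le\frac12\,\E\sum_j\big(x_j-\log(1+x_j)\big)\le\frac14\,\E\sum_jx_j^2\le\frac{9\gamma^2}4\,\E\sum_js_j\,\frac{t^2s_j}{(1+t^2s_j)^2}.
\end{equation}
For $s_j>0$, the numbers $u=t^2s_j$ form a geometric progression of ratio $4$ as $t$ doubles. Along it $\sum u/(1+u)^2\le\sum\min(u,1/u)\le8/3$. Summing \eqref{eq:KLone} over $t$ proves the lemma.
\end{proof}

The term $1/\eps^4$ is due to Li and Woodruff \cite{LW16}. We include a version of their argument for completeness.

\begin{lem}\label{lem:LW}
Under the hypotheses of Theorem~\ref{thm:lower}, $m=\Omega(\min\{n^2,\eps^{-4}\})$.
\end{lem}

\begin{proof}
By increasing $\eps$ to $\sqrt{C/d}$ if necessary, we may assume $d\ge C\eps^{-2}$ and prove $m=\Omega(\eps^{-4})$. Lemma~\ref{lem:test}(a), with $\ell=\log100$ and $t\in\{0,\gamma\}$, shows that $\tv(\cP_\gamma,\cP_0)>0.3$.

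Suppose that $100\gamma^4m\le0.01$, and fix the $M_i$. The vector $\xi=(g^TM_ih)_i$ satisfies $\|\xi\|^2\le100m$ with probability at least $0.99$. Let $\cP'$ be the law of $\gamma\xi+w$ conditioned on this event. Integrating the squared likelihood ratio gives $1+\chi^2(\cP'\,\|\,\cP_0)=\E\exp(\gamma^2\langle\xi,\xi'\rangle)$, where $\xi$ and $\xi'$ are independent conditioned copies. Fix $\xi$ and put $M=\sum_i\xi_iM_i$, so that $\|M\|_F^2\le100m$. Removing the conditioning on $\xi'$ costs a factor of at most $1/0.99$, and
\[
\E\exp(\gamma^2g'^TMh')=\prod_j\big(1-\gamma^4\sigma_j(M)^2\big)^{-1/2}\le(1-100\gamma^4m)^{-1/2}.
\]
Thus $\chi^2(\cP'\,\|\,\cP_0)\le0.99^{-3/2}-1<0.02$. It follows that $\tv(\cP_\gamma,\cP_0)\le0.01+\frac12\sqrt{0.02}<0.3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C_4$ be a large constant. If $L<\log64$ or $n<C_4\eps^{-2}$, then $m^*=O(\min\{n^2,\eps^{-4}\})$ and Lemma~\ref{lem:LW} suffices. Assume otherwise. In view of that lemma, it remains to prove
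\[
m=\Omega\left(\min\left\{n^2,\ \eps^{-2}L\log(2+\Lambda)\right\}\right).
\]

Suppose first that $\Lambda\ge C_4$. Then $\eps^{-2}$ and $L$ are both at most $n/C_4$. For $t\le c\eps\sqrt\Lambda$ we also have $t\le1$ and $t^2L/\eps^2\le c^2n$. So Lemma~\ref{lem:test}(a) applies with $\ell=L$ to all such $t$. Hence \eqref{eq:KLlower} holds for $\Omega(\log\Lambda)$ values $t\in\{\gamma,2\gamma,4\gamma,\dots\}$, and Lemma~\ref{lem:sumKL} gives $\gamma^2m=\Omega(L\log\Lambda)$.

Now suppose that $\Lambda<C_4$. Take $g$ and $h$ uniform in $\{\pm1\}^d$, and let $\ell=\min\{L,c\eps^2d^2\}$. Because $n\ge C_4\eps^{-2}$, we have $\ell\ge\log64$ and Lemma~\ref{lem:test}(b) applies. If $g$ and $h$ are both revealed, then $y$ is a shifted standard Gaussian vector. So \eqref{eq:KLlower} gives
\[
\frac\ell2\le\KL(\cP_\gamma\,\|\,\cP_0)\le\frac{\gamma^2}2\,\E\sum_i(g^TM_ih)^2\le\frac{\gamma^2m}2 .
\]
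Thus $m=\Omega(\min\{n^2,L/\eps^2\})$, which is the required bound since $\log(2+\Lambda)=O(1)$.
\end{proof}

The same calculation shows that Theorem~\ref{thm:main} cannot be obtained by decoding a single sketch $SAS^T$ more cleverly. If $S=[S_1,S_2]$ has $k$ rows, then $SA_tS^T$ is a function of $S_1X_tS_2^T$. For these measurements every $M_ih$ lies in the row space of $S_1$, so $\Sigma$ has rank at most $k$. Then \eqref{eq:KLone} is $O(\eps^2k)$ at $t=1/2$. For $n\ge CL/\eps^2$ and $\delta\le1/64$, \eqref{eq:KLlower} therefore forces $k=\Omega(L/\eps^2)$, which matches Theorem~\ref{thm:compress}.

Our lower bound uses non-adaptivity. We do not determine the complexity of the problem when the measurements may be chosen adaptively.

\begin{thebibliography}{MMMW21}
\small
\bibitem[AN13]{AN13} A.~Andoni and H.~L.~Nguyen. Eigenvalues of a matrix in the streaming model. SODA 2013.
\bibitem[BN11]{BN11} F.~Benaych-Georges and R.~R.~Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv.\ Math.} 227, 2011.
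\bibitem[BDD+24]{BDD24} R.~Bhattacharjee, G.~Dexter, P.~Drineas, C.~Musco and A.~Ray. Sublinear time eigenvalue approximation via random sampling. \emph{Algorithmica}, 2024.
\bibitem[CW13]{CW13} K.~L.~Clarkson and D.~P.~Woodruff. Low rank approximation and regression in input sparsity time. STOC 2013.
\bibitem[CNW16]{CNW16} M.~B.~Cohen, J.~Nelson and D.~P.~Woodruff. Optimal approximate matrix product in terms of stable rank. ICALP 2016.
\bibitem[dM95]{dM95} V.~H.~de~la~Pe\~na and S.~J.~Montgomery-Smith. Decoupling inequalities for the tail probabilities of multivariate $U$-statistics. \emph{Ann.\ Probab.} 23, 1995.
\bibitem[Gil08]{Gil08} M.~B.~Giles. Multilevel Monte Carlo path simulation. \emph{Oper.\ Res.} 56, 2008.
\bibitem[JW13]{JW13} T.~S.~Jayram and D.~P.~Woodruff. Optimal bounds for Johnson--Lindenstrauss transforms and streaming problems with subconstant error. \emph{ACM Trans.\ Algorithms} 9, 2013.
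\bibitem[KLT11]{KLT11} V.~Koltchinskii, K.~Lounici and A.~B.~Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Ann.\ Statist.} 39, 2011.
\bibitem[KV17]{KV17} W.~Kong and G.~Valiant. Spectrum estimation from samples. \emph{Ann.\ Statist.} 45, 2017.
\bibitem[LNW14]{LNW14} Y.~Li, H.~L.~Nguyen and D.~P.~Woodruff. On sketching matrix norms and the top singular vector. SODA 2014.
\bibitem[LW16]{LW16} Y.~Li and D.~P.~Woodruff. Tight bounds for sketching the operator norm, Schatten norms, and subspace embeddings. APPROX/RANDOM 2016.
\bibitem[MWW26]{MWW26} N.~Menand, E.~Waingarten and D.~P.~Woodruff. Dimension-free $\ell_2^2$-sampling algorithms for eigenvalue estimation. arXiv:2612.02178, 2026.
\bibitem[MMMW21]{MMMW21} R.~A.~Meyer, C.~Musco, C.~Musco and D.~P.~Woodruff. Hutch++: Optimal stochastic trace estimation. SOSA 2021.
\bibitem[NSW22]{NSW22} D.~Needell, W.~Swartworth and D.~P.~Woodruff. Testing positive semidefiniteness using linear measurements. FOCS 2022.
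\bibitem[NN13]{NN13} J.~Nelson and H.~L.~Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. FOCS 2013.
\bibitem[NY83]{NY83} A.~S.~Nemirovsky and D.~B.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem[SW23]{SW23} W.~Swartworth and D.~P.~Woodruff. Optimal eigenvalue approximation via sketching. STOC 2023. arXiv:2304.09281.
\bibitem[SW25]{SW25} W.~Swartworth and D.~P.~Woodruff. Tight sampling bounds for eigenvalue approximation. SODA 2025. arXiv:2411.03227.
\bibitem[Tsy09]{Tsy09} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix
\section{Faster sketching}\label{app:fast}

A CountSketch matrix $S\in\R^{k\times n}$ has independent columns $s_j=\pm e_{\pi(j)}$, where the sign and the index $\pi(j)\in[k]$ are uniform and independent (see \cite{CW13}). We show that it preserves the signed spectrum after a trace correction, so it can be applied before Algorithm~\ref{alg:main}.

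We use the decoupling theorem of \cite{dM95}. Let $s_j$ be independent random variables, let $(s_j')$ be an independent copy of $(s_j)$, and let the functions $f_{ij}$ take values in a normed space. Then for all $t>0$,
\begin{equation}\label{eq:decouple}
\Pr\Big(\Big\|\sum_{i\ne j}f_{ij}(s_i,s_j)\Big\|\ge Ct\Big)\le C\Pr\Big(\Big\|\sum_{i\ne j}f_{ij}(s_i,s_j')\Big\|\ge t\Big).
\end{equation}

\begin{lem}\label{lem:cs}
Let $S$ be a CountSketch matrix with $C/(\eps^6\delta)\le k\le n$, and let $A'=SAS^T-\frac1k\Tr(A)I$. With probability at least $1-\delta$, we have $\|A'\|_F\le C\|A\|_F$, and the eigenvalues of $A'$, padded with zeros and sorted, are within $C\eps\|A\|_F$ of those of $A$.
\end{lem}

\begin{proof}
Assume $\|A\|_F=1$. Each of the constantly many events below fails with probability $O(1/(k\eps^6))$.

We start with the second moment computation of \cite{NN13}. The matrix $E=S^TS-I$ has zero diagonal, and its entries above the diagonal are centered and uncorrelated, with variance $1/k$. So for fixed $M$, both $\E\|M^TEM\|_F^2$ and $\E(\Tr M^TEM)^2$ are at most $2\|M\|_F^4/k$. By Markov's inequality, except with probability $O(1/(k\eps^4))$,
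\begin{equation}\label{eq:cs}
\|SM\|\le\|M\|+\eps\|M\|_F\qquad\text{and}\qquad\|SM\|_F\le2\|M\|_F .
\end{equation}

Write $A=UDU^T+A_2$, where $D$ holds the at most $\eps^{-2}$ eigenvalues of magnitude greater than $\eps$. The same moment bound gives $\|U^TEU\|\le\eps$. The nonzero eigenvalues of $SUDU^TS^T$ are those of $\Gamma^{1/2}D\Gamma^{1/2}$, where $\Gamma=I+U^TEU$. By the Courant--Fischer theorem, they agree with those of $D$ up to factors in $[1-\eps,1+\eps]$.

Next write $A_2=\diag(a)+O$, where $O$ has zero diagonal. Then $\|a\|_\infty\le\eps$, $\|a\|\le1$, $\|O\|\le2\eps$ and $\|O\|_F\le1$. We have
\[
A'-SUDU^TS^T=SOS^T+\diag(y)-\frac{\Tr D}kI,\qquad y_r=\sum_ja_j\left(\mathbf 1_{\pi(j)=r}-\frac1k\right).
\]
By Weyl's inequality, it suffices to show that each of the three terms has operator norm $O(\eps)$ and Frobenius norm $O(1)$. For the last term this follows from $|\Tr D|\le1/\eps$.

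For the first term, let $S'$ be an independent copy of $S$. Applying \eqref{eq:cs} to $S'$ and then to $S$ gives $\|SOS'^T\|\le5\eps$ and $\|SOS'^T\|_F\le4$. Now use \eqref{eq:decouple} in each norm, with $f_{ij}(u,v)=O_{ij}uv^T$.

For the second term, $\|y\|^2=\sum_{i,j}a_ia_j(\mathbf 1_{\pi(i)=\pi(j)}-1/k)$ has mean at most $1$ and variance at most $2/k$. So $\|y\|^2\le2$ except with probability $2/k$. Each $y_r$ is a sum of independent centered terms bounded by $\eps$, with total variance at most $1/k$. Bennett's inequality gives $\Pr(|y_r|>3\eps)\le2(k\eps^2)^{-3}$, and a union bound over $r\in[k]$ completes the proof.
\end{proof}

\begin{thm}
There is a linear sketch of size $O(m^*(n,\eps,\delta))$ that satisfies \eqref{eq:goal} for every symmetric $A$ and can be applied in time $O(\nnz(A)+n)+\poly(1/(\eps\delta))$.
\end{thm}

\begin{proof}
Let $k=\poly(1/(\eps\delta))$ be the number of rows required by Lemma~\ref{lem:cs} for accuracy $c\eps$ and failure probability $\delta/2$. If $k>n$, apply Theorem~\ref{thm:main} directly. Otherwise form $A'$, which is linear in $A$, in time $O(\nnz(A)+n+k^2)$. Then apply Theorem~\ref{thm:main} to $A'$ with the same two parameters. Since $\|A'\|_F\le C\|A\|_F$, the total error is at most $\eps\|A\|_F$ for small $c$. The size is $O(m^*(k,c\eps,\delta/2))=O(m^*(n,\eps,\delta))$.
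\end{proof}

\end{document}
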